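\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cs}{\chi'_{s}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\slack}{slack}

\title[Brualdi--Quinn for unbalanced degrees]{The Brualdi--Quinn conjecture on strong edge-coloring holds for polynomially unbalanced degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Brualdi and Quinn states that $\Delta_A\Delta_B$ colors suffice for a strong edge-coloring of a bipartite graph whose two parts have maximum degrees $\Delta_A$ and $\Delta_B$. It is known when one of these degrees is at most $3$, and Luo, Yu and Zhou recently proved it up to a factor $1+o(1)$. We prove the exact bound whenever $\Delta_A\ge\Delta_B^{\,C}$, where $C$ is an absolute constant. In particular, for every value of $\Delta_B$ the conjecture holds for all but finitely many values of $\Delta_A$. The proof shows that coloring along random orders leaves colors to spare away from two extremal configurations, and it treats those two configurations exactly.
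\end{abstract}

\maketitle

\section{Introduction}

We consider finite simple graphs. Two distinct edges \emph{conflict} if they have a common end or some edge joins an end of one to an end of the other. A coloring of some or all of the edges of a graph $G$ is \emph{strong} if no two conflicting edges have the same color, and the \emph{strong chromatic index} $\cs(G)$ is the least number of colors with which all edges can be strongly colored. Erd\H{o}s and Ne\v{s}et\v{r}il conjectured that $\cs(G)\le\frac54\Delta^2$ for graphs of maximum degree $\Delta$. For large $\Delta$, the greedy coefficient $2$ was first lowered by Molloy and Reed~\cite{MR}, and a series of improvements has led to the bound $1.3332\Delta^2$ of Wang~\cite{W}.

A smaller bound is expected for bipartite graphs.

\begin{conjecture}[Faudree, Gy\'arf\'as, Schelp and Tuza~\cite{FGST}]\label{conj:FGST}
If $G$ is bipartite and has maximum degree $\Delta$, then $\cs(G)\le\Delta^2$.
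\end{conjecture}

For a bipartite graph with parts $A$ and $B$, write $\Delta_A$ and $\Delta_B$ for the largest degrees in the two parts. The next conjecture contains the previous one, and complete bipartite graphs show that its bound cannot be lowered.

\begin{conjecture}[Brualdi and Quinn~\cite{BQM}]\label{conj:BQM}
If $G$ is bipartite with parts $A$ and $B$, then $\cs(G)\le\Delta_A\Delta_B$.
\end{conjecture}

Suppose that $\Delta_A\ge\Delta_B$. Nakprasit~\cite{N} settled the case $\Delta_B=2$ of Conjecture~\ref{conj:BQM}, and Huang, Yu and Zhou~\cite{HYZ} settled the case $\Delta_B=3$. Bounds within a factor less than $1.7$ of the conjectured ones were obtained for large degrees in~\cite{DHJKV,HYY}. Luo, Yu and Zhou~\cite{LYZ} then proved the fractional version of the conjecture, together with the estimate
\begin{equation}\label{eq:LYZ}
\cs(G)\le\Big(1+12\,\frac{(\ln\Delta_A)^{1/2}}{\Delta_A^{1/4}}\Big)\Delta_A\Delta_B .
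\end{equation}
Adnan and Wang~\cite{AW} adapted their method to graphs of given Ore-degree, with a similar error term. Lu and Feng~\cite{LF} proved the exact bound for biregular graphs of density greater than $1/2$ and for some other restricted classes. To our knowledge, there was no pair of degrees with $\Delta_B\ge4$ for which Conjecture~\ref{conj:BQM} was known for all graphs.

We remove the error term in \eqref{eq:LYZ} as soon as one degree exceeds a fixed power of the other.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every bipartite graph $G$ with parts $A$ and $B$ and with $\Delta_A\ge\Delta_B^{\,C}$ satisfies
\[
\cs(G)\le\Delta_A\Delta_B .
\]
\end{theorem}

The bound is attained for every pair of degrees in this range. We do not compute $C$. Conjecture~\ref{conj:BQM} remains open when the two degrees are comparable, and in particular we do not prove Conjecture~\ref{conj:FGST}.

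We start from the method of~\cite{LYZ}. There a linear order of $A$ selects one edge at each vertex of $B$, the edges of $G$ are distributed among many random orders, and the resulting \emph{columns} are colored greedily. To compensate for the random fluctuations, we show that a positive proportion of the colors can be left free at an edge, unless its end in $A$ lies in an almost complete copy of $K_{\Delta_B,\Delta_A}$ or of a blow-up of the $8$-cycle. Blow-ups of the $8$-cycle are eliminated by a switching argument. Almost complete copies of $K_{\Delta_B,\Delta_A}$, which we call \emph{cores}, are colored last. Most columns are built so that they cost a core nothing, and the loss caused by the others is recovered by giving equal colors to pairs of edges leaving the core.

Saving colors through repetitions in a neighborhood, and finishing near-cliques separately, are ideas from the work of Molloy and Reed~\cite{MR,MRbook}. For equal degrees, our two exceptional configurations are the extremal graphs that Faudree, Gy\'arf\'as, Schelp and Tuza~\cite{FGST89} found for the size of a largest induced matching.

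Section~\ref{sec:prelim} contains notation and tools, and Section~\ref{sec:cores} deals with the two exceptional configurations. In Section~\ref{sec:red} we list five local conditions and show that they account for all other edges. Section~\ref{sec:free} shows that each condition yields free colors. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

If $\Delta_B\le1$, then $G$ is a union of stars and the theorem is clear. So let
\[
k=\Delta_B\ge2,\qquad D=\Delta_A,\qquad n=kD .
\]
We assume throughout that $G$ is \emph{biregular}: all degrees in $A$ equal $D$ and all degrees in $B$ equal $k$. This loses nothing. Indeed, if some vertices of $B$ have degree below $k$, take $D$ disjoint copies of $G$ and, for each such vertex, join its $D$ copies to a new vertex of $A$. Repeat as needed, and then treat $A$ in the same way using $k$ copies.

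We call the vertices of $B$ \emph{blocks}, and in set-theoretic expressions a block $b$ stands for the $k$-set $N(b)$. A block with neighborhood $P$ is a \emph{copy} of $P$, and $m(P)$ is the number of copies of $P$. An edge $xb$, with $x\in A$ and $b\in B$, is \emph{at} $x$ and \emph{on} $b$. Distinct edges $xb$ and $x'b'$ conflict exactly when $x\in b'$ or $x'\in b$, so an edge conflicts with fewer than $2n$ others. A color \emph{appears on} a set of blocks if some edge on one of them has that color; otherwise it is \emph{missing} there.

Lemma~\ref{lem:levels} will supply an absolute constant $J\ge10$. We use the parameters
\[
\eps=k^{-10},\quad \lambda=k^{-13},\quad \eta=k^{-500J},\quad \gamma=\lambda\eta^{J+1},\quad \rho=k^{-30}\gamma,\quad K=\lceil D^{0.1}\rceil,\quad \delta=D^{-0.01}.
\]
The constant $C$ is chosen last. Since $D\ge k^C\ge2^C$, we may assume that $D$ is large and that each factor $k^{O(1)}$ occurring below is at most $D^{0.001}$. Here the exponent may depend on $J$.

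We need Azuma's inequality and the Local Lemma; see \cite[Chapters~5 and~7]{AS}.

\begin{lemma}\label{lem:azuma}
If $X$ is the last term of a martingale that starts at $\mathbb EX$ and makes $N$ steps of absolute value at most $c$, then $\Pr(|X-\mathbb EX|\ge t)\le2\exp(-t^2/(2Nc^2))$. This applies in particular to a function of $N$ independent variables that changes by at most $c$ when one variable is changed.
\end{lemma}

\begin{lemma}[Lov\'asz Local Lemma]\label{lem:LLL}
Consider finitely many events of probability at most $p$, each mutually independent of all the others except at most $d$ of them. If $\mathrm{e}p(d+1)\le1$, then with positive probability none occurs.
\end{lemma}

Call an event \emph{unlikely} if its probability is at most $\exp(-D^{0.01})$. Suppose that independent random variables and unlikely events are attached to the vertices of $G$, with at most $D^{10}$ events per vertex, and that each event is determined by the variables within distance $20$ of its vertex. Then Lemma~\ref{lem:LLL} applies with $d\le D^{51}$, and all the events can be avoided. Every family of unlikely events in this paper has this form.

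The last tool is the column lemma of Luo, Yu and Zhou~\cite{LYZ}, in a form that leaves some freedom in the order of coloring.

\begin{lemma}[Column lemma]\label{lem:column}
Let a set $F$ of edges be listed so that $x'\notin b\setminus\{x\}$ whenever $x'b'$ precedes $xb$. Color $F$ in this order, giving each edge $xb$ a color currently missing on $N(x)$. Then the coloring is strong. If at most $q$ edges of $F$ are on $N(x)$ for each $x\in A$, then a palette of $q$ colors never runs out.
\end{lemma}

\begin{proof}
If an earlier edge $x'b'$ conflicts with $xb$, then $x'=x$ or $x\in b'$. Either way it is on $N(x)$.
\end{proof}

Such a list exists if there is a linearly ordered set $A'\subseteq A$ such that every edge of $F$ joins a block to its first vertex in $A'$: list the edges according to their ends in $A'$.

\section{Cores and switches}\label{sec:cores}

A \emph{core} is a $k$-set $Q\subseteq A$ with $m(Q)\ge(1-\eps)D$. Distinct cores are disjoint. Put $s_Q=D-m(Q)$, and let $\partial Q$ be the set of blocks that meet $Q$ but are not copies of it. Each vertex of $Q$ lies in exactly $s_Q$ blocks of $\partial Q$, so $|\partial Q|\le ks_Q$.

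An edge at a vertex of $Q$ is an \emph{inner} edge of $Q$ if it is on a copy of $Q$, and a \emph{pendant} edge of $Q$ otherwise. Thus $Q$ has $ks_Q$ pendant edges. Its inner edges conflict with all other edges at $Q$, and apart from one another they conflict only with edges on $\partial Q$. Vertices of $A$ in no core, and the edges at these vertices, are called \emph{outer}.

A \emph{switch} consists of four distinct $k$-sets $P,P',Q,Q'$ and an integer $s$ with $1\le s\le D/2$ such that $P\cup P'=Q\cup Q'$ has size $2k$,
\[
m(P),\,m(P')\ge s,\qquad\text{and}\qquad m(Q)+s,\ m(Q')+s\ge(1-\eps)D .
\]

\begin{lemma}\label{lem:switch}
If some biregular graph with degrees $D$ and $k$ has no strong $n$-coloring, then there is such a graph without a switch.
\end{lemma}

\begin{proof}
Among such graphs with given parts $A$ and $B$, choose $G$ to maximize $\sum_Pm(P)^2$, and suppose that it has a switch. Obtain $G'$ by replacing $s$ copies of each of $P,P'$ with $s$ new copies of each of $Q,Q'$. Degrees are preserved. As $P$ meets $Q$, we have $m(P)\le D-m(Q)$, whence $m(Q)-m(P)+s\ge(1-2\eps)D-s>0$. The same holds for $P'$ and $Q'$. So the sum of squares has increased, and $G'$ has a strong $n$-coloring.

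In $G'$ both $Q$ and $Q'$ are cores. Call a color \emph{clean} if it is missing on $\partial Q\cup\partial Q'$. At most $2k^2\eps D$ colors are not clean, so each vertex of $Q\cup Q'$ has at least $D/2\ge s$ inner edges with clean colors. Permuting the colors of the inner edges at each vertex, we arrange that the new blocks carry only clean colors. Any permutation of the clean colors may be applied to the inner edges of $Q'$. Hence we may assume that the new copies of $Q$ and the new copies of $Q'$ carry the same set $\Sigma$ of $ks$ colors.

Delete the new blocks. Now no color of $\Sigma$ appears on a block meeting $Q\cup Q'$. Restore the copies of $P$ and use each color of $\Sigma$ once on them, and do the same for $P'$. Since $P\cap P'=\emptyset$, this gives a strong $n$-coloring of $G$, a contradiction.
\end{proof}

Consider a strong coloring of some outer and pendant edges. A color \emph{covers} a core $Q$ if it appears on $N(x)$ for every $x\in Q$. It is \emph{lost} at $Q$ if it covers $Q$ or is used on a pendant edge of $Q$. The \emph{deficit} of $Q$ is
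\[
\df(Q)=\#\{\text{colors lost at }Q\}-\#\{\text{colored pendant edges of }Q\}.
\]

\begin{lemma}\label{lem:finish}
Suppose that $G$ has no switch. Let $B_1\subseteq B$, and suppose that the outer edges, together with the pendant edges on $B_1$, are strongly colored with at most $n-\gamma D$ colors. Assume that every core $Q$ of positive deficit satisfies
\begin{equation}\label{eq:deficit}
\df(Q)\le\min\{2k^{-8}s_Q,\ \rho D\}\qquad\text{and}\qquad|B_1\cap\partial Q|\le s_Q/2 .
\end{equation}
Then $\cs(G)\le n$.
\end{lemma}

\begin{proof}
A \emph{$Q$-pair} consists of two blocks $b,b'\notin B_1$ such that $b\cap Q$ and $b'\cap Q$ are incomparable under inclusion. Choosing $x\in(Q\cap b)\setminus b'$ and $x'\in(Q\cap b')\setminus b$ gives two uncolored, nonconflicting pendant edges $xb$ and $x'b'$. We call them a \emph{couple} of $Q$.

\smallskip\noindent\emph{Step 1: choosing pairs.}
Let $\df(Q)>0$, and take a maximal family of disjoint $Q$-pairs. The other blocks of $\partial Q\setminus B_1$ intersect $Q$ in a chain of proper subsets, so they all avoid some vertex of $Q$. That vertex lies in at least $s_Q/2$ blocks of $\partial Q\setminus B_1$. Hence the family has at least $s_Q/4\ge12k\df(Q)$ members. Form $\df(Q)$ disjoint groups of $12k$ members each.

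Do this for every core of positive deficit, and choose one pair from each group, uniformly and independently. A block meets at most $k$ cores, so a pair intersects at most $2k$ pairs of other groups. The event that two given intersecting pairs are both chosen has probability $(12k)^{-2}$, and it shares a group with at most $2\cdot12k\cdot2k$ such events, itself included. By Lemma~\ref{lem:LLL}, the chosen pairs can be taken pairwise disjoint. From each chosen $Q$-pair form one couple of $Q$.

\smallskip\noindent\emph{Step 2: coloring couples.}
We claim the following for every integer $h$ with $\rho D\le h\le D$. Any family of disjoint couples, at most $h$ per core, can be strongly colored with $k^{10}h$ new colors so that each couple is monochromatic, and so that a new color covers a core $Q$ only if it is given to a couple whose two blocks together contain $Q$.

For each new color and each core, choose a uniformly random vertex of the core as its \emph{guard}. Allow a color at a couple with blocks $b,b'$ if $b\cup b'$ avoids the guard, for that color, of every core not contained in $b\cup b'$. The probability of this is a product of factors $1-u_i$ with $0\le u_i\le1-1/k$ and $\sum u_i\le2$. By concavity, $\ln(1-u)\ge-2u\ln k$ on this interval, so the product is at least $k^{-4}$. By Lemmas~\ref{lem:azuma} and~\ref{lem:LLL}, the guards can be chosen so that every couple has at least $k^6h/2>4kh$ allowed colors.

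Draw an arc from each couple to all other couples of the cores that its blocks meet. Outdegrees are at most $2kh$, and couples containing conflicting edges are adjacent. The underlying graph is $4kh$-degenerate, so it can be properly colored with allowed colors. This proves the claim.

\smallskip\noindent\emph{Step 3: removing the deficits.}
Color the couples of Step~1 by the claim, with $h=h_1=\lceil\rho D\rceil$. For a core $Q$, let $t_Q\le k^{10}h_1$ be the number of new colors that cover $Q$ but are not used on a couple of $Q$. For each of these colors, pick a couple of that color whose blocks together contain $Q$. Neither block contains $Q$ alone, so they form a $Q$-pair. We obtain in this way $t_Q$ further couples of $Q$, all disjoint and uncolored.

Color the further couples by the claim, with $h=k^{10}h_1$ and another new palette. No chosen pair contains two cores in its union, since that would be a switch with $s=1$. Therefore a color of the second palette covers $Q$ only if it is used on a couple of $Q$.

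Suppose that $Q$ received $\ell$ couples in Step~1. The two rounds color $2\ell+2t_Q$ pendant edges of $Q$ and lose at most $\ell+2t_Q$ colors at $Q$. So all deficits are now at most $0$. The two palettes contain at most $4k^{20}\rho D\le\gamma D$ colors, and we have used at most $n$ colors in all.

\smallskip\noindent\emph{Step 4: the remaining edges.}
Take the uncolored pendant edges $xb$ in turn. Give $xb$ one of the $n$ colors that is not used at an outer vertex of $b$ and is missing on $\partial Q$ for every core $Q$ meeting $b$. At most $(k-1)D+k^3\eps D<n$ colors are excluded, and the coloring stays strong. For each core $Q$ meeting $b$, the chosen color appears on just one block of $\partial Q$, so it does not cover $Q$. Thus no deficit increases.

Now at most $ks_Q$ colors are lost at a core $Q$, and at least $k\,m(Q)$ are not. Assign each color of the latter kind that appears on $\partial Q$ to a vertex $x\in Q$ such that the color is missing on $N(x)$. This concerns at most $k^2s_Q\le m(Q)$ colors. Distribute the colors missing on $\partial Q$ so that every vertex of $Q$ ends up with at least $m(Q)$ colors, and let each vertex use distinct colors of its own on its inner edges. Inner edges of different cores do not conflict, so the coloring is strong.
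\end{proof}

\section{Reducible edges}\label{sec:red}

All pairs in what follows are unordered. Two blocks $b_1,b_2$ \emph{cross outside} $b$ if $b_1\setminus b$ and $b_2\setminus b$ are incomparable. A block $b_1$ is \emph{near} $b$ if $|b_1\setminus b|\le k/8$.

Let $T\subseteq E(G)$ and $\zeta>0$. A block $b$ is \emph{$(T,\zeta)$-shielded} if some set $W\subseteq A\setminus b$ with $|W|\le2$ meets all but at most $\zeta^{20}D$ of the blocks $b_1$ such that
\begin{equation}\label{eq:shield}
0<|b_1\setminus b|\le k/16\qquad\text{and}\qquad yb_1\in T\text{ for some }y\in b\cap b_1 .
\end{equation}
An edge $xb$ is \emph{$(T,\zeta)$-reducible} if (R1) or (R2) holds, or if $b$ is $(T,\zeta)$-shielded and one of (R3)--(R5) holds.
\begin{enumerate}
\item[(R1)] At least $\zeta D^2$ pairs of blocks of $N(x)$, both near $b$, cross outside $b$.
\item[(R2)] For some $z\in b\setminus\{x\}$, at least $\zeta D$ blocks $b_1\in N(x)\cap N(z)$ are near $b$ and satisfy $zb_1\notin T$.
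\item[(R3)] At least $\zeta D^2$ pairs of blocks of $N(x)$ cross outside $b$.
\item[(R4)] At least $\zeta D$ blocks $b_1\in N(x)$ have a vertex $z\in b_1\setminus b$ with $zb_1\notin T$.
\item[(R5)] There are a vertex $z\notin b$ and a $k$-set $r$ with the following properties. The vertex $z$ lies in some block of $N(x)$, and at most $\zeta^{20}D$ blocks of $N(x)$ other than copies of $b$ avoid it. Further, $z\in r$, $x\notin r$ and $m(r)\ge\sqrt\zeta D$. Finally, either $r$ meets $b$, or some $k$-set $r'$ with $m(r')\ge\sqrt\zeta D$ meets $b$, avoids $z$, and is not contained in $b\cup r$.
\end{enumerate}

Given an integer $J\ge10$, put $T_0=E(G)$. For $1\le l\le J$, obtain $T_l$ from $T_{l-1}$ by deleting every edge that is $(T_{l-1},k^{-j})$-reducible for some integer $j$ with $10\le j\le J$. The edges of $T_{l-1}\setminus T_l$ have \emph{level} $l$. We shall show that every outer edge has a level, using two short lemmas.

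\begin{lemma}\label{lem:chain}
Let $u>0$. Suppose that at most $u^2$ pairs in a finite indexed family of nonempty finite sets are incomparable. Then the family has at most $3u$ members, or some element lies in all but at most $3u$ of them.
\end{lemma}

\begin{proof}
Discard the members, at most $2u$ in number, that are incomparable with more than $u$ others. A smallest remaining member is contained in all but at most $u$ of the remaining members.
\end{proof}

\begin{lemma}\label{lem:shield}
Put $\xi=k^{-J}$. If $l\ge2$ and $k^2\xi+3\sqrt{k\xi}\le\zeta^{20}$, then every block $b$ is $(T_l,\zeta)$-shielded.
\end{lemma}

\begin{proof}
It suffices to treat $l=2$. Let $\cF$ consist of the blocks satisfying \eqref{eq:shield} with $T=T_2$. Any two members are near each other, and any three have a common vertex in $b$. For distinct $y,z\in b$, fewer than $\xi D$ members $b_1$ contain $y$ and $z$ and satisfy $yb_1\in T_2$ and $zb_1\notin T_1$. Otherwise (R2) would have removed these edges $yb_1$ from $T_2$. So, after discarding at most $k^2\xi D$ members, we have $yb_1\in T_1$ for all $b_1\in\cF$ and all $y\in b\cap b_1$.

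If $\cF$ is not empty, choose $b_1\in\cF$ with $|b_1\setminus b|$ least. Condition (R1) fails for every edge $yb_1$ with $y\in b\cap b_1$, so at most $k\xi D^2$ pairs from $\cF$ cross outside $b_1$. Apply Lemma~\ref{lem:chain} to the nonempty sets $b_2\setminus(b\cup b_1)$ with $b_2\in\cF$. At most one vertex is needed to meet all but $3\sqrt{k\xi}D$ of them. If $b_2\setminus(b\cup b_1)$ is empty, then $b_2\setminus b=b_1\setminus b$ by minimality. A single vertex of $b_1\setminus b$ meets all these blocks.
\end{proof}

\begin{lemma}\label{lem:levels}
There is an absolute constant $J\ge10$ such that, for all $k\ge2$ and all $D$, and for every biregular graph without a switch, $T_J$ contains no outer edge.
\end{lemma}

\begin{proof}
Suppose that there is a counterexample for each $J$. Fix a nonprincipal ultrafilter on the values of $J$. All objects below, including $k$ and $D$, are sequences indexed by $J$, and assertions are meant to hold for a set of indices in the ultrafilter. The word \emph{fixed} means independent of $J$.

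A set of blocks is \emph{large} if it has at least $k^{-j}D$ members for some fixed $j$, and \emph{negligible} otherwise. We use the same words for its size. A block is \emph{heavy} if its copies form a large set. An edge is \emph{persistent} if it lies in $T_{J-l}$ for some fixed $l$.

Let $xb\in T_{J-l}$ be persistent. By Lemma~\ref{lem:shield}, all of (R1)--(R5) fail for $xb$ when $T=T_{J-l-1}$ and $\zeta=k^{-j}$ with $j\ge10$ fixed. This has the following consequences.
\begin{enumerate}
\item[(a)] No two heavy blocks of $N(x)$ cross outside $b$. If $D-m(b)$ is large, then some $z\notin b$ lies in all but negligibly many of the blocks of $N(x)$ that are not copies of $b$. Both statements follow from the failure of (R3), the second by Lemma~\ref{lem:chain}. We write $f_b(x)$ for such a vertex $z$.
\item[(b)] If $b$ is heavy, then every edge on a copy of $b$ is persistent. This follows from the failure of (R2), since the sets $T_i$ are invariant under exchanging two copies of a set.
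\item[(c)] If $D-m(b)$ is large and a heavy block $r$ contains $f_b(x)$ but not $x$, then $r\cap b=\emptyset$, and every heavy block that meets $b$ and avoids $f_b(x)$ is contained in $b\cup r$. This is the failure of (R5).
\end{enumerate}
Call a block \emph{solid} if it is heavy and some edge on it is persistent. By (b), all edges on it are then persistent. We regard copies of a solid block as the same solid set.

\smallskip\noindent\emph{Step 1: if $xb$ is persistent, every large set $\cF\subseteq N(x)$ contains a solid block.}
This is clear if the copies of $b$ in $\cF$ form a large set. Otherwise put $z=f_b(x)$. By (a) and the failure of (R4), we may pass to a large subset of $\cF$ and assume that $z\in b_1$ and $zb_1\in T_{J-l-1}$ for all $b_1\in\cF$. It now suffices to find a heavy member.

If there is none, then (a), applied to $zb_1$, shows that each $b_1\in\cF$ avoids a vertex $z'$ for which $N(z)\setminus N(z')$ is negligible. In particular $|N(z)\setminus N(z')|\le|\cF|/(4k)$. Since $\sum_{z'}|N(z)\cap N(z')|=kD$, at most $2k$ vertices $z'$ satisfy this inequality. Hence $|\cF|\le|\cF|/2$, which is absurd.

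\smallskip\noindent\emph{Step 2: complements.}
Let $b$ be a solid set that meets another solid set. Then $D-m(b)$ is large, so $f_b(v)$ is defined for all $v\in b$, and it lies in every solid set through $v$ other than $b$. We claim that there is a solid set $\bar b$, disjoint from $b$, such that every solid set meeting $b$ is contained in $b\cup\bar b$.

By the first part of (c), a solid set that meets $b$ and avoids $v\in b$ also avoids $f_b(v)$. So (c) gives:
\begin{enumerate}
\item[($*$)] if a solid set $r$ contains $f_b(v)$ but not $v$, then $r\cap b=\emptyset$, and every solid set that meets $b$ and avoids $v$ is contained in $b\cup r$.
\end{enumerate}
Fix $v\in b$ and put $z=f_b(v)$. By Step~1, $v$ lies in a solid set other than $b$, and therefore $z$ is the end of a persistent edge. As $|N(z)\setminus N(v)|=|N(v)\setminus N(z)|\ge m(b)$, Step~1 yields a solid set $r$ containing $z$ but not $v$.

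By ($*$), it remains to show that $b_2\subseteq b\cup r$ for each solid set $b_2\ne b$ through $v$. Choose $y\in b\setminus b_2$. Then $|N(y)\setminus N(v)|=|N(v)\setminus N(y)|\ge m(b_2)$, so some solid set $b_3$ contains $y$ but not $v$. By ($*$) we have $f_b(y)\in b_3\setminus b\subseteq r$. Thus ($*$) applies to $y$ with the same $r$, and gives $b_2\subseteq b\cup r$. The claim holds with $\bar b=r$.

\smallskip\noindent\emph{Step 3: no vertex lies in three solid sets.}
Suppose that $v$ lies in distinct solid sets $c_1,c_2,c_3$. The vertex $v'=f_{c_1}(v)$ lies in $c_2$ and $c_3$ but not in $c_1$, and hence it lies in $\bar c_1$. So $f_{c_2}(v')$ lies in $\bar c_1$ and $c_3$ but not in $c_2$. Thus $c_3\not\subseteq c_1\cup c_2$, and by symmetry $c_2\not\subseteq c_1\cup c_3$. Then $c_2$ and $c_3$ cross outside $c_1$, contrary to (a).

Together with Step~1, this shows that $D-m(c)-m(c')$ is negligible whenever two distinct solid sets $c,c'$ meet.

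\smallskip\noindent\emph{Step 4: a switch.}
Let $x$ be an outer vertex with an edge in $T_J$. By Step~1, it lies in a solid set $Q$. Since $Q$ is not a core, $D-m(Q)>k^{-10}D$ is large, and $x$ lies in a second solid set $P$. Name the two sets so that $m(P)\le m(Q)$; then $m(P)\le D/2$.

The set $P$ lies in $Q\cup\bar Q$ and meets both $Q$ and $\bar Q$. Step~2 applied to $P$ therefore gives $P\cup\bar P=Q\cup\bar Q$. The four sets are distinct, and each of $P,\bar P$ meets each of $Q,\bar Q$. Put $s=\min\{m(P),m(\bar P)\}$. By Step~3, both $D-m(Q)-s$ and $D-m(\bar Q)-s$ are negligible, and so are at most $\eps D$. This is a switch, a contradiction.
\end{proof}

\section{Free colors in a random column}\label{sec:free}

In this section, fix $T\subseteq E(G)$, a number $\zeta=k^{-j}$ with $10\le j\le J$, and an integer $q\ge D^{0.8}$. A color is \emph{free} for an edge $e$ if no edge conflicting with $e$ has that color.

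A \emph{random layout} is obtained by putting each $y\in A$ into a set $Z$ with probability $\zeta^3$ and giving it an exponentially distributed \emph{time} $\tau(y)$ of mean $1$, all independently. Order $A$ by listing first $Z$ and then $A\setminus Z$, each by increasing time. The first vertex of a block is its \emph{center}, and the edge joining them is its \emph{center edge}. By symmetry, each edge is a center edge with probability $1/k$.

Two vertices of $A$, possibly equal, are \emph{close} if they lie in at least $\zeta^4D$ common blocks. A vertex is close to at most $k\zeta^{-4}$ vertices. The \emph{leader} of a vertex $y\notin Z$ is the first vertex of $A\setminus Z$ that is close to $y$.

Given a layout and a set $V\subseteq B$ with $|V\cap N(y)|\le q$ for all $y\in A$, let $F$ be the set of center edges of the blocks in $V$. We color $F\cap T$ with the colors $1,\dots,q$ in four phases. An edge at $y$ always receives a color currently missing on $N(y)$.

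\smallskip\noindent\emph{Phase 1.} Color the edges of $F$ whose blocks have at least two vertices in $Z$, in the order of their centers.

\smallskip\noindent\emph{Phase 2.} Each $z\in Z$ colors the edges of $F$ on the blocks $b$ with $b\cap Z=\{z\}$. It uses a uniformly random injection into the set of colors missing on $N(z)$ after Phase~1; these colors are \emph{available} at $z$. The injections are independent. After this phase put, for $y\notin Z$,
\[
\slack(y)=\#\{\text{colors missing on }N(y)\}-\#\{\text{uncolored edges of }F\cap T\text{ on }N(y)\}\ge0 .
\]

\smallskip\noindent\emph{Phase 3.} The vertices $y\notin Z$ color their edges of $F\cap T$ in turn. If $y$ has a leader $z\ne y$, then $y$ avoids the $\slack(y)$ smallest colors missing on $N(z)$, or all of them if there are fewer. This is possible because the difference defining $\slack(y)$ never decreases during this phase.

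\smallskip\noindent\emph{Phase 4.} Uncolor the edges outside $T$.

\smallskip
The order of coloring satisfies the hypothesis of Lemma~\ref{lem:column}, so the coloring is strong at all times. Once $z$ has had its turn in Phase~3, no further edge on $N(z)$ is colored. Hence:
\begin{enumerate}
\item[($\dagger$)] if all vertices of a set $S\subseteq A\setminus Z$ have slack at least $a$ and have the same leader $z\in S$, then at least $a$ colors are missing on $N(z)$ and unused at $S$.
\end{enumerate}

A \emph{test} is a set $\cF$ of at most $D$ blocks, or a set $\cP$ of pairs involving at most $2D$ blocks. The set $V$ \emph{passes} the test if, respectively,
\[
\frac{|\cF|}{2D}-\delta\le\frac{|V\cap\cF|}{q}\le\frac{|\cF|}{D}+\delta
\qquad\text{or}\qquad
\frac{\#\{p\in\cP:p\subseteq V\}}{q^2}\ge\frac{|\cP|}{4D^2}-\delta .
\]

\begin{lemma}\label{lem:free}
Let $e=xb$ be $(T,\zeta)$-reducible. There is a set of layouts, called \emph{favorable} for $e$, of probability at least $\zeta^{400}$, with the following property. Each favorable layout determines at most $2D^2$ tests such that, if $V$ passes them, at least $\zeta^{13}q$ colors end up free for $e$, unless one of at most $k$ unlikely events occurs in Phase~2. Favorability, the tests and these events involve only vertices within distance $10$ of $e$.
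\end{lemma}

\begin{proof}
The tests are the sets of blocks and of pairs whose intersections with $V$ are estimated below. Their number and the assertion about distances can be read off from the construction. We begin with three observations.

\smallskip\noindent\emph{(A) Delaying vertices.}
Put $t_0=336k^{-1}\ln(1/\zeta)$. A set $Y\subseteq b$ is \emph{late} if all its times exceed $t_0$. This has probability at least $\zeta^{336}$. Condition on $Y$ being late and disjoint from $Z$, and possibly on some other vertices having times at most $t_0$. A block with at least $k/16$ vertices outside $Y$ then has its center in $Y$ with probability at most $\exp(-t_0k/16)=\zeta^{21}$. At most $kD$ blocks meet $Y$. So with probability at least $1-k\zeta$, at most $\zeta^{20}D$ such blocks have their centers in $Y$.

\smallskip\noindent\emph{(B) Live pairs.}
Suppose that we are given at least $\zeta D^2$ pairs $\{b_1,b_2\}$ with $b_i\in N(v_i)$, where $v_1,v_2\in A$ are fixed and possibly equal. Suppose that each pair comes with vertices $z_1\in b_1\setminus(b\cup b_2)$ and $z_2\in b_2\setminus(b\cup b_1)$. Call the pair \emph{live} if $Z\cap(b\cup b_1\cup b_2)=\{z_1,z_2\}$ and at most $(1-\zeta^2/2)D$ blocks of $N(z_1)\cup N(z_2)$ have two or more vertices in $Z$. We claim that, with probability at least $\zeta^8$, there are at least $\zeta^8D^2$ live pairs. Note that $Z\cap b=\emptyset$ in that case.

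First ignore the pairs with $|N(z_1)\setminus N(z_2)|<\zeta^2D$. Choosing $b_2,z_2,z_1,b_1$ in this order shows that there are at most $D\cdot k\cdot2k\cdot\zeta^2D\le\zeta D^2/2$ of them. For any other pair, at most $(1-\zeta^2)D$ blocks contain both $z_1$ and $z_2$. The expected number of blocks of $N(z_1)\cup N(z_2)$ meeting $Z\setminus\{z_1,z_2\}$ is at most $2k\zeta^3D$. By Markov's inequality, the pair is live with probability at least $\zeta^6(1-3k\zeta^3-4k\zeta)\ge\zeta^6/2$. The number of live pairs thus has mean at least $\zeta^7D^2/4$ and never exceeds $D^2$. The claim follows.

\smallskip\noindent\emph{(C) Repeated colors.}
Fix the layout, $V$ and Phase~1. Let $\cL$ be a set of at least $\zeta^8D^2/2$ live pairs, and let $X$ be the number of colors that Phase~2 puts on both blocks of some pair in $\cL$. We claim that the event $X<\zeta^{12}q$ is unlikely.

By the tests, at least $\zeta^8q^2/10$ pairs of $\cL$ lie in $V$, and for each of them at least $\zeta^2q/3$ colors are available at both $z_1$ and $z_2$. These pairs involve a set $U$ of at most $2q$ blocks. Fix a color $\alpha$. A block of $U$ at whose center $\alpha$ is available receives $\alpha$ with probability at least $1/q$. Using an extra independent coin, mark it only if it receives $\alpha$, and with overall probability exactly $1/(4q)$.

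Marks are independent at different centers and mutually exclusive at one center. So a given pair with $\alpha$ available at both centers is the exact set of marked blocks with probability at least $(4q)^{-2}(1-2q/(4q))=1/(32q^2)$. For fixed $\alpha$ these events are disjoint. Summing over pairs and colors gives $\mathbb EX\ge\zeta^{10}q/960\ge\zeta^{11}q$.

Now expose the colors on $U$ one block at a time. Transposing two colors at one center changes $X$ by at most $2$, so the resulting martingale has steps of size at most $2$. Lemma~\ref{lem:azuma} proves the claim.

\smallskip\noindent\emph{Case (R1).}
Apply (B) to the given pairs, and require a set $\cL$ of at least $\zeta^8D^2$ live pairs. Let $S$ consist of the vertices of $b$ that lie in both blocks of at least half of the pairs in $\cL$. Then $x\in S$, and every vertex of $S$ is close to $x$. The intersection of each pair misses at most $k/4$ vertices of $b$, so $|b\setminus S|\le k/2$.

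Require that $b\setminus S$ be late and that $\tau(x)\le\zeta^5$. With conditional probability at least $1-k\zeta-k^2\zeta\ge1/2$, at most $\zeta^{20}D$ blocks have their centers in $b\setminus S$, and no vertex other than $x$ that is close to a vertex of $S$ has time at most $\zeta^5$. These are the favorable layouts; their probability is at least $\zeta^{8+336+5}/4$.

In such a layout, $x$ is the leader of all vertices of $S$. Applying (C) to the pairs of $\cL$ inside $N(y)$, for each $y\in S$, we may assume that all these vertices have slack at least $\zeta^{12}q$. By ($\dagger$), at least $\zeta^{12}q$ colors are missing on $N(x)$ and unused at $S$. At most $(\zeta^{20}+\delta)q$ of them are used at $b\setminus S$, and the others are free for $e$.

\smallskip\noindent\emph{Case (R2).}
Let $S$ consist of the vertices of $b$ that lie in at least half of the blocks given by (R2). Then $x,z\in S$, every vertex of $S$ is close to $z$, and $|b\setminus S|\le k/4$. Require that $Z\cap b=\emptyset$, that $b\setminus S$ be late, and that $\tau(z)<\tau(x)\le\zeta^5$. This has probability at least $\zeta^{346}/16$.

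Call a block of $N(x)$ \emph{exceptional} if it has a vertex other than $x,z$ that lies in $Z$ or has time at most $\zeta^5$. With conditional probability at least $1-2k\zeta-k\zeta-k^2\zeta\ge1/2$, the following hold: at most $\zeta^2D$ blocks are exceptional; at most $\zeta^{20}D$ blocks have their centers in $b\setminus S$; and no vertex other than $x,z$ that is close to a vertex of $S$ has time at most $\zeta^5$. These layouts are favorable.

In such a layout, $z$ is the leader of all vertices of $S$. Each $y\in S$ lies in at least $(\zeta/2-\zeta^2)D$ blocks that avoid $Z$ and whose center edges are outside $T$. Hence $\slack(y)\ge\zeta q/5$, and by ($\dagger$) at least $\zeta q/5$ colors are unused at $S$. An edge of $F$ that conflicts with $e$ and is not at $S$ is on an exceptional block or at $b\setminus S$. There are at most $2\zeta^2q$ such edges, so enough colors are free.

\smallskip\noindent\emph{Cases (R3)--(R5).}
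In each of these cases we shall impose a condition on $Z$, of probability at least $\zeta^8$, that implies $Z\cap b=\emptyset$. We also specify a vertex $y\in b$, which is arbitrary except in (R5). Let $W$ be the set shielding $b$. Require that $b$ be late, that $y$ have the least time in $b$, and that the times in $W$ be at most $t_0$. This has probability at least $\zeta^{336}k^{-1}(2k)^{-2}\ge\zeta^{337}$.

Call a block \emph{residual} if it is not a copy of $b$, its center is in $b$, and its center edge is in $T$. A residual block avoids $W$. By shielding and (A), there are at most $2\zeta^{20}D$ residual blocks with conditional probability at least $1/2$. These layouts are favorable. Every edge of $F\cap T$ conflicting with $e$ is on $N(x)$ or on a residual block. So it suffices to find $\zeta^{12}q/2$ colors that are missing on $N(x)$ at the end.

For (R3), require $\zeta^8D^2$ live pairs as in (B). By (C), we may assume that $\zeta^{12}q$ colors are repeated on $N(x)$ in Phase~2. Then at least as many colors never appear there.

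For (R4), each given block $b_1$, with its vertex $z$, satisfies $Z\cap(b\cup b_1)=\{z\}$ with probability at least $\zeta^3/2$. Hence, with probability at least $\zeta^5$, at least $\zeta^5D$ of them do so, and we require this. Their center edges are outside $T$, so at most $(1-\zeta^5/3)q$ edges of $F\cap T$ are on $N(x)$.

For (R5), suppose first that $r$ meets $b$. Choose $y\in r\cap b$ and require $Z\cap(b\cup r)=\{z\}$. At least $\sqrt\zeta q/3$ copies of $r$ lie in $V$, and they receive distinct colors. If instead $r\cap b=\emptyset$, choose $y\in r'\cap b$ and $w\in r'\setminus(b\cup r)$. Apply (B) and (C) to the pairs formed by a copy of $r$ and a copy of $r'$, with $z_1=z$ and $z_2=w$.

In both situations, after Phase~2 there are at least $\zeta^{12}q$ colors, each used on an edge from $z$ to a copy of $r$ and appearing on a block of $N(y)$ that is not a copy of $b$. Such a color never appears on $N(x)\cap N(z)$, because $x\notin r$. It never appears on a copy of $b$ either, because these copies have center $y$. At most $\zeta^{20}D$ other blocks lie in $N(x)$, so at least $\zeta^{12}q/2$ of these colors are missing on $N(x)$.
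\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:switch}, we may assume that $G$ has no switch. By Lemma~\ref{lem:levels}, every outer edge has a level. We construct a coloring to which Lemma~\ref{lem:finish} applies. As in~\cite{LYZ}, we first fix a family of orders and then distribute the edges among them.

\smallskip\noindent\emph{Step 1: the orders.}
Take $K$ independent random layouts. For each $1\le l\le J$ and $10\le j\le J$, give $\lceil\eta^lK\rceil$ of them the \emph{type} $(l,j)$, and give the rest the type $(1,10)$. A layout of type $(l,j)$ uses $T=T_{l-1}$ and $\zeta=k^{-j}$, and is said to have level $l$. At most $4J\eta^{l+1}K$ layouts have level greater than $l$. An edge is \emph{eligible} for a layout if it is a center edge there.

Take also $K$ independent \emph{guarded orders}. Each consists of a random order of the outer vertices, defined by independent uniform labels, and of a uniformly random guard in every core. An outer edge $yb$ is \emph{eligible} for a guarded order if $b$ contains no guard and $y$ is the first outer vertex of $b$. If $b$ has $a$ outer vertices, this happens with probability
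\[
\frac1a\prod_Q\Big(1-\frac{|b\cap Q|}{k}\Big)\ge\frac1a\Big(1-\frac{k-a}{k}\Big)=\frac1k,
\]
where the product is over all cores.

By Lemmas~\ref{lem:azuma}, \ref{lem:LLL} and~\ref{lem:free}, we can fix these choices so that:
\begin{enumerate}
\item[(i)] every edge is eligible for between $(1-\delta)K/k$ and $(1+\delta)K/k$ layouts;
\item[(ii)] every outer edge is eligible for at least $(1-\delta)K/k$ guarded orders;
\item[(iii)] for every edge of level $l$, at least $\frac12k^{-400J}\eta^lK$ layouts of level $l$ are favorable.
\end{enumerate}

\smallskip\noindent\emph{Step 2: distributing the edges.}
For each core $Q$, split $\partial Q$ into $\lceil|\partial Q|/k^{10}\rceil$ groups of size at most $k^{10}$. Two distinct blocks in a common group are \emph{rivals}; a block has at most $k^{11}$ rivals. Activate each block independently with probability $2\lambda$. The probability that a given block is active and none of its rivals is active is at least $\lambda$. Put such a block into $B_1$ according to a further independent coin, chosen so that $\Pr(b\in B_1)=\lambda$. Put each block outside $B_1$ into $B_3$ with probability $\gamma/(1-\lambda)$, and into $B_2$ otherwise. No group contains two blocks of $B_1$.

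Independently, let each edge choose a uniformly random layout for which it is eligible, and let each outer edge also choose such a guarded order. The edges on $B_1$ are \emph{sent} to their chosen layouts, and the outer edges on $B_2$ are sent to their chosen guarded orders. Let $V_i$ be the set of blocks of the edges sent to layout $i$. An edge is \emph{postponed} if it is an outer edge on $B_3$, or if it is sent to a layout whose set $T$ does not contain it. Every postponed edge has a level. Put
\[
q=\Big\lceil(1+3\delta)\frac{\lambda n}{K}\Big\rceil,\qquad q'=\Big\lceil(1+3\delta)\frac{(1-\lambda-\gamma)n}{K}\Big\rceil .
\]
Both numbers exceed $D^{0.89}$. We claim that the choices can be made so that:
\begin{enumerate}
\item[(iv)] for each $x\in A$, each layout is sent at most $q$ edges on $N(x)$, and each guarded order at most $q'$;
\item[(v)] $|B_1\cap N(x)|\ge\lambda D-D^{0.6}$ for each $x\in A$;
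\item[(vi)] whenever layout $i$ is favorable for an edge, $V_i$ passes the associated tests;
\item[(vii)] an edge of level $l$ conflicts with at most $20kJ\lambda\eta^{l+1}n$ postponed edges of level at least $l$.
\end{enumerate}

Consider the expectations first. By (i) and (ii), those in (iv) are at most $q-D^{0.6}$ and $q'-D^{0.6}$, and that in (v) is $\lambda D$. For (vi), we have $q/(2D)\le\Pr(b\in V_i)\le q/D$. Moreover, for a given $b$, the events $b\in V_i$ and $b'\in V_i$ are independent for all but $k^{O(1)}$ blocks $b'$. For (vii), an edge of level at least $l$ is postponed only if it is on $B_3$ or is sent to a layout of level greater than $l$. By (i), this has probability at most $\gamma+8kJ\lambda\eta^{l+1}\le9kJ\lambda\eta^{l+1}$.

Each of these counts depends on $k^{O(1)}D$ independent variables. One variable changes a count of edges or blocks by at most $k^{O(1)}$, and a count of pairs by at most $k^{O(1)}D$. By Lemma~\ref{lem:azuma}, deviations of $D^{0.6}$ and $D^{1.6}$, respectively, are unlikely. Lemma~\ref{lem:LLL} now proves the claim.

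\smallskip\noindent\emph{Step 3: coloring.}
Give each layout a palette of $q$ colors and each guarded order a palette of $q'$ colors, all disjoint. The total number of colors is
\[
K(q+q')\le(1+3\delta)(1-\gamma)n+2K\le n-\gamma D .
\]
Color the edges sent to each guarded order by Lemma~\ref{lem:column}. For each layout $i$, run the procedure of Section~\ref{sec:free} with $V=V_i$. After fixing Phase~1 in all layouts, use Lemma~\ref{lem:LLL} to avoid all the unlikely events of Lemma~\ref{lem:free}. By (iii), every edge of level $l$ then has at least
\[
\tfrac12k^{-400J}\eta^lK\cdot k^{-13J}q\ \ge\ k^{-414J}\lambda\eta^ln
\]
free colors in the palettes of the layouts.

Call a core $Q$ \emph{tight} if $s_Q\le\rho D$. Color the postponed edges in order of decreasing level. Give $xb$ a currently free color from the palettes of the layouts that is also missing on $\partial Q$ for every tight core $Q$ with $b\in\partial Q$. If $xb$ has level $l$, then by (vii) the number of its originally free colors that are excluded is at most
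\[
20kJ\lambda\eta^{l+1}n+k^3\rho D\le21kJ\lambda\eta^{l+1}n<k^{-414J}\lambda\eta^ln .
\]
So a color is always available. We now have a strong coloring of all outer edges and all edges on $B_1$. Erase the colors of the inner edges.

\smallskip\noindent\emph{Step 4: the deficits.}
Fix a core $Q$. A color belonging to a guarded order is used only on outer edges, and it is missing on the neighborhood of the guard of $Q$. So it is not lost at $Q$. Also, if $|\partial Q|>k^{10}$, then
\begin{equation}\label{eq:groups}
|B_1\cap\partial Q|\le\lceil|\partial Q|/k^{10}\rceil\le2k^{-9}s_Q\le s_Q/2 .
\end{equation}

Suppose that $Q$ is tight. Its deficit is at most the number of colors covering it. Such a color appears on at least two blocks of $\partial Q$. The color of a postponed edge on $\partial Q$ occurs only once on $\partial Q$, so these blocks lie in $B_1$. If $|\partial Q|\le k^{10}$, then $|B_1\cap\partial Q|\le1$, and hence $\df(Q)\le0$. Otherwise \eqref{eq:groups} gives
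\[
\df(Q)\le k|B_1\cap\partial Q|\le2k^{-8}s_Q\le\rho D .
\]

Suppose that $Q$ is not tight. Then $|\partial Q|\ge s_Q>\rho D>k^{10}$, so \eqref{eq:groups} holds. Let $a$ and $p$ be the numbers of inner and pendant edges of $Q$ on $B_1$. By (v), $a+p\ge\lambda n-kD^{0.6}$. The $a$ colors erased from the inner edges of $Q$ are distinct and belong to the palettes of the layouts. None of them is lost at $Q$, because the coloring was strong before they were erased. Hence
\[
\df(Q)\le(Kq-a)-p\le3\delta\lambda n+K+kD^{0.6}\le\delta n\le k^{-8}\rho D\le\min\{2k^{-8}s_Q,\ \rho D\}.
\]

Thus \eqref{eq:deficit} holds for every core of positive deficit, and Lemma~\ref{lem:finish} gives $\cs(G)\le n=\Delta_A\Delta_B$.
\end{proof}

\begin{remark}
The hypothesis $D\ge k^C$ is needed because the proportion of free colors that we obtain is only $k^{-O(1)}$, and it has to exceed the relative rounding error $\delta$. When $k$ and $D$ are comparable, there are graphs very close to $K_{k,D}$ in which no two blocks have the same neighborhood; an example is a balanced complete bipartite graph minus a perfect matching. To reach that range by the present approach, one would have to extend Lemmas~\ref{lem:switch} and~\ref{lem:finish} to such approximate cores, and to make the proportion of free colors independent of $k$.
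\end{remark}

\section*{AI usage declaration}
The proofs and the text of this article were produced by Claude, an AI system. They have not been checked by a human referee or by a proof assistant.

\end{document}
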